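\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Lists}{\mathbf{U}}
\newcommand{\pA}{\mathcal{A}}
\newcommand{\pG}{\mathcal{G}}
\newcommand{\HomAll}{\mathrm{Hom}(\mathrm{All},\B)}
\newcommand{\HomAut}{\mathrm{Hom}(\mathrm{Aut},\B)}
\newcommand{\HomReg}{\mathrm{Hom}^{\mathrm{reg}}(\mathrm{Aut},\B)}
\newcommand{\cond}[1]{\textup{(\textsf{#1})}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\two}{\mathtt{2}}

\title{A Short Proof of the Dichotomy Theorem for\\
Homomorphism Problems on Automatic Structures}
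\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite relational structure, and ask whether a given automatic structure
maps homomorphically to it. Cuvelier and Morvan showed that this problem is in NL
if the target has finite duality and is undecidable otherwise, and that the same
is true when the homomorphism must be given by finite automata.

We give a short proof of their theorem, including its six equivalent conditions
and its complexity bounds, from textbook facts alone. The proof turns on whether
a path of binary polymorphisms of the target joins the two projections. If so,
two inductions along this path produce first-order definable homomorphisms. If
not, a single reduction from the halting problem gives both lower bounds. The
same construction proves a conjecture of Cuvelier and Morvan on invariance under
isomorphisms.
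\end{abstract}

\section{Introduction}

\paragraph{Constraint Satisfaction Problems.}
Each finite structure $\B$, the \emph{target}, defines a decision problem: does a
given \emph{source} structure admit a homomorphism to $\B$? The easiest targets
are those with \emph{finite duality}, for which finitely many forbidden patterns
account for all negative instances. Over finite sources, these are exactly the
targets whose problem is first-order definable~\cite{Ats}, and every other target
has an L-hard problem~\cite{LT}.

\paragraph{Automatic Structures.}
A structure is automatic if its elements are words and its domain and relations
are recognized by finite automata. First-order properties of such structures are
decidable~\cite{Hod,KN}, whereas reachability is not. Cuvelier and Morvan proved
that, for automatic sources, finite duality is exactly the boundary of
decidability. The notation in their theorem is recalled in
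Sections~\ref{sec:prelim} and~\ref{sec:theorem}.

\begin{theorem}[Dichotomy Theorem for Automatic Structures~\cite{CM}]
\label{thm:main}
For every finite $\sigma$-structure $\B$, these six conditions are equivalent:
\begin{description}
\item[\cond{fin-dual}] $\B$ has finite duality;
\item[\cond{hom-dec}] the problem $\HomAut$ is decidable;
\item[\cond{reg-dec}] the problem $\HomReg$ is decidable;
\item[\cond{equal}] $\HomAut=\HomReg$;
\item[\cond{first-order}] some first-order sentence defines $\HomAll$;
\item[\cond{uniform}] $\HomAll$ has uniformly first-order definable homomorphisms.
\end{description}
If they hold, both problems belong to \textup{NL}. If they fail, $\HomAut$ is
\textup{coRE}-complete and $\HomReg$ is \textup{RE}-complete.
\end{theorem}

\paragraph{Contributions: An Elementary Proof.}
The proof in~\cite{CM} imports five results: Atserias' theorem~\cite{Ats}; the
theorem that finite duality implies tree duality~\cite{NT}; the Feder--Vardi
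characterization of tree duality~\cite{FV}; the characterization of finite
duality by linked projections~\cite[Theorem~4.7]{LLT}, which itself rests on the
existence of obstructions of large girth; and the undecidability of regular
reachability for a class of reversible Turing machines~\cite[Lemma~4.2]{BFM}.

Our proof uses none of them. We split cases on whether the projections are
linked, and never need to know in advance that this amounts to finite duality.
When they are linked, two short inductions (Lemmas~\ref{lem:converge}
and~\ref{lem:choose}) give \cond{uniform} directly. When they are not, we attach
two counters to an arbitrary deterministic Turing machine and obtain both lower
bounds from one graph (Lemma~\ref{lem:machine}). Marked structures, critical
obstructions and the separate treatment of unary signatures also disappear.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the standard facts that we use, and
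Section~\ref{sec:theorem} lays out the implications to be proved.
Sections~\ref{sec:dec} and~\ref{sec:undec} treat the two sides of the dichotomy.
Section~\ref{sec:discussion} draws two further consequences.

\paragraph{Related work: Regular Homomorphisms.}
Regular homomorphisms generalize the regular colourings of Barcel\'o, Figueira
and Morvan~\cite{BFM}, from whom we also take the idea that an infinite run
should produce the non-regular pattern $\zero^m\one^m$. The idea of matching
regular homomorphisms with regular unions of connected components is
from~\cite{CM}. So is Section~\ref{sec:easy}, except that a standard compactness
argument replaces Atserias' theorem. Morvan~\cite[Lemma~VIII.5.20]{Mor} showed
that hyperedge consistency converges in boundedly many rounds under finite
duality; Lemma~\ref{lem:converge} obtains such a bound from linked projections
instead.

\paragraph{Related work: Homomorphism Problems.}
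Linked projections, and products of links with the square of the target, are due
to Larose, Loten and Tardif~\cite{LLT}. Larose and Tesson~\cite{LT} turned them
into a reduction from connectivity, of which Lemma~\ref{lem:gadget} is a variant.
The structure $\Lists$ below is a substructure of the power-set construction of
Feder and Vardi~\cite{FV}. Interpolation along a link and removal of dominated
values, the techniques behind our two inductions, come from the theory of
dismantling~\cite{LLT,BBDL}; the second is also known as neighbourhood
substitution~\cite{Fre}. Lastly, Dorochko and Wrona~\cite{DW} recently reproved
the Larose--Tesson dichotomy for finite sources by another method, based on
definable implications.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Relational Structures}

The signature $\sigma$ is a finite set of predicates of positive arity. A
structure $\A$ has domain $A$ and interprets $R\in\sigma$ as $R(\A)$. We write
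$\A\to\B$ if there is a homomorphism from $\A$ to $\B$. Throughout, $\B$ is
finite and $k$ denotes the arity of the predicate $R$ at hand. The entries of a
tuple $t$ are $t_1,\dots,t_k$, functions act on tuples entrywise, and
$t[j\mapsto b]$ is $t$ with its $j$-th entry replaced by $b$.

We use the compactness theorem of first-order logic, and the following well-known
consequence of it.

\begin{proposition}[De Bruijn--Erd\H{o}s]
\label{prop:dbe}
We have $\A\to\B$ iff every finite substructure of $\A$ maps to $\B$.
\end{proposition}

\subsection{Automatic Relations and Structures}

A relation on words is \emph{automatic} if it is recognized by a finite automaton
that reads all its arguments in parallel, the shorter ones being padded on the
right. An \emph{automatic presentation} $\pA$ of a structure $\A$ consists of
such automata, possibly non-deterministic, for the domain and for each relation.

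\begin{proposition}[\cite{Hod,KN}]
\label{prop:fo}
A relation defined by a first-order formula from automatic relations is
automatic, and an automaton for it can be computed. In particular, it is
decidable whether a first-order sentence holds in a structure given by an
automatic presentation.
\end{proposition}

\subsection{Cores and Duality}

A finite structure is a \emph{core} if all its endomorphisms are automorphisms.
For every finite $\B$ there is a core $\B'$ with $\B\to\B'\to\B$: take a smallest
induced substructure to which $\B$ maps.

A \emph{dual} of $\B$ is a set $\mathcal D$ of finite structures such that, for
all finite $\A$,
\begin{equation}
\label{eq:dual}
\A\to\B \quad\text{iff}\quad \text{no $\D\in\mathcal D$ maps to $\A$.}
\end{equation}
No member of a dual maps to $\B$, so by Proposition~\ref{prop:dbe} the
equivalence~\eqref{eq:dual} then holds for infinite $\A$ too. The structure $\B$
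has \emph{finite duality} if it has a finite dual.

\section{The Dichotomy Theorem}
\label{sec:theorem}

\subsection{Regular and Uniformly Definable Homomorphisms}

The following definitions are those of~\cite{CM}. Given a presentation $\pA$, a
homomorphism $f\colon\A\to\B$ is \emph{regular} if each $f^{-1}(b)$ is a regular
language. The class $\HomAll$ consists of all structures, finite or infinite,
that map to $\B$. The problems $\HomAut$ and $\HomReg$ consist of the automatic
presentations that admit a homomorphism, respectively a regular homomorphism,
to~$\B$.

We say that $\HomAll$ has \emph{uniformly first-order definable homomorphisms} if
there are first-order formulas $\phi_b(x)$, for $b\in B$, with two properties.
In every structure $\A$, each element satisfies at most one of them; and whenever
$\A\to\B$, the set $\{(a,b)\mid \A\models\phi_b(a)\}$ is the graph of a
homomorphism from $\A$ to $\B$.

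\subsection{Linked Projections}

A \emph{polymorphism} of $\B$ will always be binary: it is a map
$h\colon B^2\to B$ such that $h(t,u)\in R(\B)$ for all $R\in\sigma$ and
$t,u\in R(\B)$. The projections $\pi_1(x,y)=x$ and $\pi_2(x,y)=y$ are examples.
Two polymorphisms $h,h'$ are \emph{adjacent} if
\[
\bigl(f_1(t_1,u_1),\dots,f_k(t_k,u_k)\bigr)\in R(\B)
\]
for all $R\in\sigma$, all $t,u\in R(\B)$ and all $f_1,\dots,f_k\in\{h,h'\}$. This
defines an undirected graph on the polymorphisms. Two polymorphisms are
\emph{linked} if they lie in the same connected component of this graph. Our
auxiliary condition is
\begin{description}
\item[\cond{link}] $\pi_1$ and $\pi_2$ are linked.
\end{description}

\subsection{Overview of the Proof}

Suppose that there are homomorphisms $p\colon\B\to\B'$ and $p'\colon\B'\to\B$
between finite structures. Composing with them shows that $\B$ and $\B'$ have the
same duals and define the same three classes. Condition \cond{uniform} passes
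from $\B$ to $\B'$ via the formulas $\bigvee_{p(b)=b'}\phi_b$, and back by
symmetry. Hence \textbf{we assume from now on that $\B$ is a core}.

We prove two cycles of implications:
\begin{gather*}
\cond{link}\Rightarrow\cond{uniform}\Rightarrow\cond{first-order}\Rightarrow
\cond{fin-dual}\Rightarrow\cond{hom-dec}\Rightarrow\cond{link},\\
\cond{link}\Rightarrow\cond{uniform}\Rightarrow\cond{equal}\Rightarrow
\cond{reg-dec}\Rightarrow\cond{link}.
\end{gather*}
The first arrow of each line is Corollary~\ref{cor:uniform}, the last follows
from Corollary~\ref{cor:hard}, and the others are in Proposition~\ref{prop:easy}.
If the conditions hold, the two problems coincide and are in NL by
Proposition~\ref{prop:easy}(d). If they fail, Proposition~\ref{prop:easy}(a) and
Corollary~\ref{cor:hard} give the completeness claims. These three results
therefore prove Theorem~\ref{thm:main}.

\section{Decidability of the Homomorphism Problems}
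\label{sec:dec}

\subsection{The Easy Implications}
\label{sec:easy}

\begin{proposition}
\label{prop:easy}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] $\HomAut$ is in \textup{coRE} and $\HomReg$ is in
\textup{RE}. Hence \cond{equal} implies \cond{reg-dec}.
\item[\textup{(b)}] \cond{uniform} implies \cond{equal} and \cond{first-order}.
\item[\textup{(c)}] \cond{first-order} implies \cond{fin-dual}.
\item[\textup{(d)}] \cond{fin-dual} implies that $\HomAut$ is in \textup{NL}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Proposition~\ref{prop:dbe}, a negative instance of $\HomAut$ is witnessed
by a finite set of words that induces a substructure with no homomorphism to
$\B$. A positive instance of $\HomReg$ is witnessed by automata for the sets
$f^{-1}(b)$, and these can be checked using Proposition~\ref{prop:fo}.

(b) On an automatic presentation, the formulas $\phi_b$ define regular sets by
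Proposition~\ref{prop:fo}, which gives \cond{equal}. The first-order sentence
``the $\phi_b$ describe a homomorphism to $\B$'' defines $\HomAll$.

(c) For finite $\D$, let $\theta_{\D}$ be the existential closure of the
conjunction that has one variable per element of $\D$ and one atom per tuple of
$\D$. Then $\A\models\theta_{\D}$ iff $\D\to\A$. Let $\phi$ define $\HomAll$. By
Proposition~\ref{prop:dbe}, the sentences $\neg\theta_{\D}$ with $\D\not\to\B$
together entail $\phi$. By compactness finitely many of them do, and the
corresponding structures $\D$ form a dual.\footnote{Compactness applies because
\cond{first-order}, here as in~\cite{CM}, concerns arbitrary structures.
Atserias' theorem on finite structures is not part of Theorem~\ref{thm:main},
and we do not reprove it.}

(d) By~\eqref{eq:dual} and $\mathrm{NL}=\mathrm{coNL}$, it suffices to test
$\D\to\A$ in NL for a fixed finite $\D$. Guess the images of the elements of $\D$
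in parallel, letter by letter, running one automaton of $\pA$ for each element
and each tuple of $\D$. Only a constant number of states and letters is stored at
any time.
\end{proof}

\subsection{Linked Projections Imply Uniformity}

Assume \cond{link}, and fix a path $\pi_1=h_0,h_1,\dots,h_n=\pi_2$ of adjacent
polymorphisms. For all $i<n$, all $t,u\in R(\B)$ and every position $j$,
adjacency gives
\begin{equation}
\label{eq:step}
h_i(t,u)\bigl[j\mapsto h_{i+1}(t_j,u_j)\bigr]\in R(\B).
\end{equation}

A \emph{list} is a non-empty set $X\subseteq B$ such that
$h(X\times X)\subseteq X$ for every polymorphism $h$. For a tuple
$\bar X=(X_1,\dots,X_k)$ of lists, put
\[
R[\bar X]=R(\B)\cap(X_1\times\dots\times X_k).
\]
Let $\Lists$ be the finite structure whose elements are the lists, and in which
$\bar X\in R(\Lists)$ iff for each $j$ and each $b\in X_j$ there is
$t\in R[\bar X]$ with $t_j=b$. We shall map $\A$ to $\Lists$ definably, and then
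map $\Lists$ to $\B$.

The first map is computed by hyperedge consistency. Given any structure $\A$,
define sets $F_i(a)\subseteq B$, for $a\in A$, as follows. Let $F_0(a)=B$. Let
$b\in F_{i+1}(a)$ iff for every $R\in\sigma$, every $(a_1,\dots,a_k)\in R(\A)$
and every $j$ with $a_j=a$, there is a \emph{witness} $t\in R(\B)$ with $t_j=b$
and $t_l\in F_i(a_l)$ for all $l\neq j$.

\begin{lemma}
\label{lem:converge}
If $\A\to\B$, then $F_n$ is a homomorphism from $\A$ to $\Lists$.
\end{lemma}

\begin{proof}
Fix a homomorphism $g\colon\A\to\B$. By induction on $i$, each $F_i(a)$ is a list
containing $g(a)$. Indeed, $(g(a_1),\dots,g(a_k))$ is a witness for $g(a)$; and
if $t,t'$ are witnesses for $b,b'$ and $h$ is a polymorphism, then $h(t,t')$ is a
witness for $h(b,b')$.

We now show by induction on $i\le n$ that
\begin{equation}
\label{eq:ind1}
h_i(g(a),b)\in F_{i+1}(a)\qquad\text{for all $a\in A$ and $b\in F_i(a)$.}
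\end{equation}
For $i=0$ this says that $g(a)\in F_1(a)$. Assume~\eqref{eq:ind1} for some $i<n$,
and let $b\in F_{i+1}(a)$. Given $\bar a\in R(\A)$ and $j$ with $a_j=a$, take a
witness $t$ for $b$. By~\eqref{eq:step}, the tuple
\[
h_i(g(\bar a),t)\bigl[j\mapsto h_{i+1}(g(a),b)\bigr]
\]
belongs to $R(\B)$. For $l\ne j$, its $l$-th entry $h_i(g(a_l),t_l)$ lies in
$F_{i+1}(a_l)$ by~\eqref{eq:ind1}. So these tuples witness that
$h_{i+1}(g(a),b)\in F_{i+2}(a)$, which completes the induction.

Since $h_n=\pi_2$, the case $i=n$ reads $F_n(a)\subseteq F_{n+1}(a)$. Thus, for
$\bar a\in R(\A)$, every $b\in F_n(a_j)$ is the $j$-th entry of a tuple in
$R[F_n(a_1),\dots,F_n(a_k)]$. This means that $F_n(\bar a)\in R(\Lists)$.
\end{proof}

\begin{lemma}
\label{lem:choose}
There is a homomorphism $\gamma\colon\Lists\to\B$.
\end{lemma}

\begin{proof}
Consider families $r$ consisting of one map $r_X\colon X\to X$ for each list $X$.
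Call $r$ \emph{admissible} if, for all $R\in\sigma$, $\bar X\in R(\Lists)$ and
$t\in R[\bar X]$, the tuple
$r_{\bar X}(t)=(r_{X_1}(t_1),\dots,r_{X_k}(t_k))$ is again in $R[\bar X]$. It is
enough to find an admissible family of constant maps. Indeed, $R[\bar X]$ is
non-empty for $\bar X\in R(\Lists)$, so we can then let $\gamma(X)$ be the value
of $r_X$.

The admissible families form a finite monoid under composition. Choose one that
minimizes $\sum_X|r_X(X)|$. Replacing it by a suitable power, which cannot
enlarge the images, we may assume that $r\circ r=r$. We show by induction on
$i\le n$ that
\begin{equation}
\label{eq:ind2}
r_X(h_i(x,y))=x\qquad\text{for all lists $X$, all $x\in r_X(X)$ and all $y\in X$.}
\end{equation}
For $i=n$ this reads $r_X(y)=x$, so every $r_X$ is constant, as desired.

For $i=0$, \eqref{eq:ind2} follows from $r\circ r=r$. Assume it for some $i<n$,
fix $X,x,y$ as in~\eqref{eq:ind2}, and put $x'=r_X(h_{i+1}(x,y))$. We first check
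that $x'$ can stand in for $x$. Let $\bar X\in R(\Lists)$, let $t\in R[\bar X]$
be fixed by $r_{\bar X}$, and let $j$ be a position with $X_j=X$ and $t_j=x$. By
the definition of $\Lists$, there is $u\in R[\bar X]$ with $u_j=y$. The tuple
\[
h_i(t,u)\bigl[j\mapsto h_{i+1}(x,y)\bigr]
\]
is in $R[\bar X]$, by~\eqref{eq:step} and because lists are closed under
polymorphisms. By~\eqref{eq:ind2}, its image under $r_{\bar X}$ is
$t[j\mapsto x']$. Hence $t[j\mapsto x']$ is in $R[\bar X]$, and it is again fixed
by $r_{\bar X}$.

Now let $r'$ agree with $r$, except that $r'_X$ takes the value $x'$ wherever
$r_X$ takes the value $x$. For any $\bar X\in R(\Lists)$ and $t\in R[\bar X]$,
the tuple $r'_{\bar X}(t)$ is obtained from $r_{\bar X}(t)$ by a sequence of
replacements of the kind just considered. So $r'$ is admissible. Since
$x'\in r_X(X)$, having $x'\neq x$ would give $r'_X(X)=r_X(X)\setminus\{x\}$,
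contradicting minimality. Therefore $x'=x$, which completes the induction.
\end{proof}

\begin{corollary}
\label{cor:uniform}
\cond{link} implies \cond{uniform}.
\end{corollary}

\begin{proof}
In every structure, the property $b\in F_i(x)$ is expressed by the formula
$\psi_{i,b}(x)$, where $\psi_{0,b}(x)$ is $x=x$ and $\psi_{i+1,b}(x)$ is
\[
\bigwedge_{R\in\sigma}\ \bigwedge_{j\le k}\ \forall z_1\cdots\forall z_k\,
\Bigl(\bigl(R(z_1,\dots,z_k)\wedge z_j=x\bigr)\Rightarrow
\bigvee_{\substack{t\in R(\B)\\ t_j=b}}\ \bigwedge_{l\ne j}\psi_{i,t_l}(z_l)\Bigr).
\]
Let $\phi_b(x)$ say that $F_n(x)$ is a list that $\gamma$ sends to $b$; this is a
Boolean combination of the $\psi_{n,b'}(x)$. The formulas $\phi_b$ are mutually
exclusive. When $\A\to\B$ they define $\gamma\circ F_n$, which is a homomorphism
by Lemmas~\ref{lem:converge} and~\ref{lem:choose}.
\end{proof}

\section{Undecidability of the Homomorphism Problems}
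\label{sec:undec}

A \emph{separation instance} $\pG=(V,E,s,T)$ consists of an automatic
presentation of a directed graph $(V,E)$, a vertex $s$, and a regular set
$T\subseteq V\setminus\{s\}$. A \emph{separator} is a set $L\subseteq V$ that
contains $s$, is disjoint from $T$, and contains both ends or neither end of each
edge.

\subsection{From Separators to Homomorphisms}

\begin{lemma}
\label{lem:gadget}
Suppose that the core $\B$ fails \cond{link}. From a separation instance $\pG$
one can compute an automatic presentation $\pA$ that has a homomorphism to $\B$
iff $\pG$ has a separator, and has a regular homomorphism to $\B$ iff $\pG$ has a
regular separator.
\end{lemma}

\begin{proof}
Let $A=V\times B\times B$, and define $q\colon A\to A$ by
\[
q(v,x,y)=
\begin{cases}
(v,x,x)&\text{if $v=s$,}\\
(v,y,y)&\text{if $v\in T$,}\\
(v,x,y)&\text{otherwise.}
\end{cases}
\]
Let $R(\A)$ consist of all tuples
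\begin{equation}
\label{eq:tuples}
\bigl(q(v_1,t_1,u_1),\dots,q(v_k,t_k,u_k)\bigr)
\end{equation}
where $t,u\in R(\B)$, and the vertices $v_1,\dots,v_k$ are all equal or are all
ends of one edge. Encode $(v,x,y)$ as the word $v$ preceded by a new letter
$\langle x,y\rangle$. Prepending a letter is an automatic function and $\B$ is
finite, so Proposition~\ref{prop:fo} yields a presentation $\pA$ of $\A$.

Given a separator $L$, put $f(v,x,y)=x$ if $v\in L$, and $f(v,x,y)=y$ otherwise.
Then $f\circ q=f$, since $s\in L$ and $L\cap T=\varnothing$. The vertices $v_j$
in~\eqref{eq:tuples} are all inside or all outside $L$, so $f$ sends this tuple
to $t$ or to $u$. Thus $f$ is a homomorphism, and it is regular if $L$ is.

Conversely, given a homomorphism $f\colon\A\to\B$, put $f_v(x,y)=f(q(v,x,y))$.
By~\eqref{eq:tuples}, each $f_v$ is a polymorphism, and $f_v,f_{v'}$ are adjacent
whenever $(v,v')\in E$. Hence
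\[
L=\{v\in V\mid f_v\text{ is linked to }f_s\}
\]
contains $s$, and contains both ends or neither end of each edge. Suppose that it
contains some $v\in T$. By the definition of $q$, we have $f_s(x,y)=\alpha(x)$
and $f_v(x,y)=\beta(y)$ for endomorphisms $\alpha,\beta$ of $\B$. These are
automorphisms, as $\B$ is a core. Replacing each polymorphism $h$ by
$(x,y)\mapsto h(\alpha^{-1}(x),\beta^{-1}(y))$ preserves adjacency, and turns
$f_s$ into $\pi_1$ and $f_v$ into $\pi_2$. This gives \cond{link}, a
contradiction. So $L$ is a separator.

Finally, membership of $v$ in $L$ is a Boolean combination of the finitely many
conditions $f(q(v,x,y))=b$, for $x,y,b\in B$. If $f$ is regular, each of them
defines a regular set of words $v$, and so $L$ is regular.
\end{proof}

\subsection{Undecidability of Both Problems}

We consider deterministic one-tape Turing machines started on the blank tape. A
machine halts exactly when it enters an accepting or a rejecting state, and its
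initial state is neither. As usual, a configuration is written as the visited
part of the tape, with the state inserted at the position of the head. The
configurations then form a regular language $C$, and the rejecting ones form a
regular subset $C_{\mathrm{rej}}$. The one-step relation $\vdash$ is automatic
and never shortens a word.

\begin{lemma}
\label{lem:machine}
From a machine $M$ one can compute a separation instance that has
\begin{itemize}
\item a finite, hence regular, separator if $M$ accepts;
\item no separator if $M$ rejects;
\item a separator, but no regular one, if $M$ runs forever.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c_0\vdash c_1\vdash\cdots$ be the finite or infinite run of $M$. Using two
new letters $\zero$ and $\one$, put
\begin{gather*}
V=\zero^*\one^*C,\qquad s=c_0,\qquad
T=\zero^+c_0\ \cup\ \zero^*\one^*C_{\mathrm{rej}},\\
E=\bigl\{(\zero^i\one^jc,\ \zero^{i+1}\one^{j+1}c')\bigm|
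i,j\ge0\text{ and }c\vdash c'\bigr\}.
\end{gather*}
The relation $E$ is automatic: it performs one step of $M$ and inserts the factor
$\zero\one$, which shifts the rest of the word by two positions. The vertices
reachable from $s$ are the words $s_m=\zero^m\one^mc_m$. If $M$ rejects, one of
them is in $T$, so there is no separator.

Suppose that $M$ does not reject. Let $K$ be the set of vertices from which some
$s_m$ is reachable, possibly in zero steps. Every vertex has at most one
successor, so $K$ contains both ends or neither end of each edge. Edges preserve
the difference $i-j$, so $K$ misses $\zero^+c_0$. A vertex of
$\zero^*\one^*C_{\mathrm{rej}}$ has no successor and is not an $s_m$, so it is
not in $K$ either. Hence $K$ is a separator.

If $M$ accepts after $m$ steps, then every vertex of $K$ reaches $s_m$. Edges
increase the length of words, so $K$ is finite.

If $M$ runs forever, then every separator contains $\zero^m\one^mc_m$ for all
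$m$. It contains no word $\zero^{m+p}\one^mc_m$ with $p\ge1$, as this word is
reachable from $\zero^pc_0\in T$. By the pumping lemma, applied to the prefix
$\zero^m$ for large $m$, no separator is regular.
\end{proof}

\begin{corollary}
\label{cor:hard}
If the core $\B$ fails \cond{link}, then $\HomAut$ is \textup{coRE}-hard and
$\HomReg$ is \textup{RE}-hard.
\end{corollary}

\begin{proof}
Given a machine $M$, apply Lemma~\ref{lem:machine} and then
Lemma~\ref{lem:gadget}. If we declare all halting states of $M$ rejecting, the
result is in $\HomAut$ iff $M$ does not halt. If we declare them all accepting,
it is in $\HomReg$ iff $M$ halts.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}
\label{sec:discussion}

\paragraph{Between the Two Problems.}
Accepting and rejecting machines are recursively inseparable. So
Lemmas~\ref{lem:gadget} and~\ref{lem:machine} show a little more than was needed:
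if $\B$ lacks finite duality, then no decidable set of presentations contains
$\HomReg$ and is contained in $\HomAut$.

\paragraph{Invariance under Isomorphisms.}
The following statement is conjectured in~\cite[\S\,6]{CM}.

\begin{corollary}
A finite structure $\B$ has finite duality iff membership in $\HomReg$ depends
only on the isomorphism type of the presented structure.
\end{corollary}

\begin{proof}
The forward direction follows from \cond{equal}, as noted in~\cite{CM}. For the
converse, we may assume that $\B$ is a core that fails \cond{link}. Consider two
separation instances, both with $s$ the empty word and $T=\zero^+$. The first has
vertex set $\zero^*\one^*$ and edges $(\zero^i\one^j,\zero^{i+1}\one^{j+1})$. A
separator must contain every $\zero^m\one^m$ and no $\zero^{m+p}\one^m$ with
$p\ge1$, so it is not regular. The second has vertex set
$(\zero^*\cup\one^*)\two^*$ and edges $(w,w\two)$, and $\two^*$ is a regular
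separator.

The map $\zero^i\one^j\mapsto\zero^{i-m}\one^{j-m}\two^m$, where $m=\min(i,j)$,
is an isomorphism between the two graphs that preserves $s$ and $T$. The
construction of Lemma~\ref{lem:gadget} therefore turns them into presentations of
isomorphic structures, and only the second of these is in $\HomReg$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ats}
A.~Atserias.
On digraph coloring problems and treewidth duality.
\emph{European Journal of Combinatorics}, 29(4):796--820, 2008.

\bibitem{BFM}
P.~Barcel\'o, D.~Figueira, and R.~Morvan.
Separating automatic relations.
In \emph{MFCS 2023}, LIPIcs, article~17, 2023. arXiv:2305.08727.

\bibitem{BBDL}
R.~Brice\~no, A.~Bulatov, V.~Dalmau, and B.~Larose.
Dismantlability, connectedness, and mixing in relational structures.
arXiv:1901.04398, 2019.

\bibitem{CM}
A.~Cuvelier and R.~Morvan.
A dichotomy theorem for homomorphism problems on automatic structures.
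arXiv:2602.18238, 2026.

\bibitem{DW}
L.~Dorochko and M.~Wrona.
Constraint satisfaction problems over finitely bounded homogeneous structures:
a dichotomy between FO and L-hard.
arXiv:2601.22691, 2026.

\bibitem{FV}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction:
a study through Datalog and group theory.
\emph{SIAM Journal on Computing}, 28(1):57--104, 1998.

\bibitem{Fre}
E.~C. Freuder.
Eliminating interchangeable values in constraint satisfaction problems.
In \emph{AAAI 1991}, pages 227--233, 1991.

\bibitem{Hod}
B.~R. Hodgson.
D\'ecidabilit\'e par automate fini.
\emph{Annales des sciences math\'ematiques du Qu\'ebec}, 7(1):39--57, 1983.

\bibitem{KN}
B.~Khoussainov and A.~Nerode.
Automatic presentations of structures.
In \emph{Logic and Computational Complexity}, LNCS 960, pages 367--392, 1995.

\bibitem{LLT}
B.~Larose, C.~Loten, and C.~Tardif.
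A characterisation of first-order constraint satisfaction problems.
\emph{Logical Methods in Computer Science}, 3(4:6), 2007. arXiv:0707.2562.

\bibitem{LT}
B.~Larose and P.~Tesson.
Universal algebra and hardness results for constraint satisfaction problems.
\emph{Theoretical Computer Science}, 410(18):1629--1647, 2009.

\bibitem{Mor}
R.~Morvan.
\emph{Homomorphism Problems in Graph Databases and Automatic Structures}.
Ph.D. thesis, Universit\'e de Bordeaux, 2025. arXiv:2510.07422.

\bibitem{NT}
J.~Ne\v{s}et\v{r}il and C.~Tardif.
Duality theorems for finite structures (characterising gaps and good
characterisations).
\emph{Journal of Combinatorial Theory, Series B}, 80(1):80--97, 2000.

\end{thebibliography}

\end{document}
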